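\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sg}{sg}
\allowdisplaybreaks

\title[Bounded solutions with conical diffusion]{Failure of the half-space Liouville theorem for semilinear integral equations with conical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the fractional Laplacian, the Dirichlet problem for
$$-Lu=u^p\quad\text{in }\R^N_+$$
has no bounded positive solution when $1<p<\frac{N-1+2s}{N-1-2s}$. We show that this theorem is false for symmetric stable operators with smooth spectral density. For every $s\in(0,1)$ and $N>2+2s$ there are such operators, diffusing in an arbitrarily narrow cone, for which bounded positive solutions exist for all $p$ slightly above $\frac{N+2s}{N-2s}$. When $s<\frac12$ it suffices to remove an arbitrarily thin band of nearly horizontal directions from the fractional Laplacian, and the threshold for existence tends to $\frac{N+2s}{N-2s}$ as the band shrinks. The solutions are infinite V-shaped chains of bubbles. They exist because a level set of the fundamental solution is not convex.
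\end{abstract}

\maketitle

\section{Introduction}

This paper concerns bounded solutions $u\in C^2(\R^N_+)\cap C(\R^N)$ of
\begin{equation}\label{P}
\left\{\begin{aligned}
-Lu&=u^p,\quad u>0,&&x\in\R^N_+,\\
u&=0,&&x\notin\R^N_+,
\end{aligned}\right.
\end{equation}
where $\R^N_+=\{x_N>0\}$, $0<s<1$ and
\begin{equation}\label{L}
Lu(x)=\int_{\R^N}\frac{u(x+y)+u(x-y)-2u(x)}{|y|^{N+2s}}\,a\Big(\frac y{|y|}\Big)dy .
\end{equation}
We call the density $a$ \emph{admissible} if it is smooth on $\Sp$, even, nonnegative and not identically zero. It may vanish outside a two fold cone
$$\Sigma_{\nu,\tau}=\{y:\ |y\cdot\nu|\ge(1-\tau)|y|\},$$
in which case the diffusion is conical. For $a\equiv1$, $-L$ is a multiple of $(-\Delta)^s$. We write
$$p_*=\frac{N+2s}{N-2s}.$$

For the Laplacian, Gidas and Spruck \cite{GS} excluded solutions of \eqref{P} up to the Sobolev exponent, as a step towards a priori bounds. Dancer \cite{Da} showed that bounded solutions are monotone in $x_N$, which excludes them below the Sobolev exponent of dimension $N-1$. Chen, Lin and Zou \cite{CLZ} then excluded them for every $p>1$; see also \cite{DSS}.

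For the fractional Laplacian the range $1<p\le p_*$ was treated in \cite{CFY}. The results closest to ours are those of Quaas and Xia \cite{QX} and Fall and Weth \cite{FW}: there is no bounded solution when
\begin{equation}\label{range}
1<p<\frac{N-1+2s}{N-1-2s}.
\end{equation}
Monotonicity has since been proved for general nonlinearities and under weaker boundedness assumptions \cite{BDGQ,CGW}. These proofs use reflections, which are not available for \eqref{L}.

For conical diffusion, Birindelli, Du and Galise \cite{BDG} proved that there is no nontrivial nonnegative \emph{supersolution} in $\R^N_+$ when $1\le p\le\frac{N+s}{N-s}$. This range does not depend on the cone, and it is optimal for the fractional Laplacian. Related results are in \cite{DY,KL}. It is natural to ask whether the theory of \emph{solutions} is equally insensitive to the directions of diffusion. Our main result says that it is not.

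\begin{thm}\label{th1}
Let $N\ge3$ and $0<s<\frac12$. Let $\eta\in C_c^\infty(-1,1)$ be even, with $0\le\eta\le\eta(0)\le1$ and $\eta(0)>0$, and set
$$a_\tau(\theta)=1-\eta(\theta_N/\tau).$$
For every sufficiently small $\tau>0$ there is $\bar p>p_*$ such that problem \eqref{P}, with $a=a_\tau$, has a bounded solution for every $p\in(p_*,\bar p)$.
\end{thm}

If $\eta=1$ near $0$, the operator is the fractional Laplacian deprived of a thin band of directions. If $\eta(0)$ is small, it is uniformly elliptic with ellipticity ratio close to one. In both cases the solutions occur inside the range \eqref{range}. They tend to zero along every vertical line, so they are not monotone. The same phenomenon occurs for every order and every aperture.

\begin{thm}\label{th2}
Let $0<s<1$ and $N>2+2s$. Each of the following classes contains an admissible density for which \eqref{P} has a bounded solution for all $p$ in some interval $(p_*,\bar p)$:
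\begin{itemize}
\item[(1)] the densities $a\ge1$ in any prescribed $L^1(\Sp)$-neighbourhood of $1$;
\item[(2)] the densities supported in $\Sigma_{\nu,\tau}$, for any $\tau\in(0,1]$ and any unit vector $\nu\perp e_N$;
\item[(3)] if $s<\frac12$, the densities supported in $\Sigma_{e_N,\tau}$, for any $\tau\in(0,1]$.
\end{itemize}
\end{thm}

Both theorems follow from a geometric criterion. Let $G$ be the fundamental solution of $-L$, and let $\Gamma=c_0|x|^{2s-N}$ be the one for $a\equiv1$. Write $x=(x_1,x'',x_N)$, and call a function \emph{symmetric} if it is invariant under $x''\mapsto-x''$.

\begin{thm}\label{th3}
Let $0<s<1$ and $N>2+2s$. There is $\delta=\delta(N,s)>0$ with the following property. Let $a$ be admissible and symmetric, and suppose that
\begin{equation}\label{H1}
|G-\Gamma|\le\delta\,\Gamma\quad\text{in }\R^N\setminus\{0\}
\end{equation}
and that some vector $v\in e_N+\R e_1$ satisfies
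\begin{equation}\label{H2}
\nabla G(e_1)\cdot v=0,\qquad \kappa:=D^2G(e_1)v\cdot v>0 .
\end{equation}
Then \eqref{P} has a bounded solution, smooth in $\R^N_+$, for all $p$ in some interval $(p_*,\bar p)$.
\end{thm}

The exponent $p_*$ cannot be lowered uniformly. Let $p(a)$ be the infimum of the exponents $p\ge1$ for which \eqref{P} has a bounded solution. Theorem \ref{th1} and a compactness argument (Theorem \ref{th4}) give
\begin{equation}\label{jump}
p(a_\tau)\le p_*\ \text{ for small }\tau,\qquad \lim_{\tau\to0}p(a_\tau)=p_*,\qquad\text{whereas}\qquad p(1)\ge\frac{N-1+2s}{N-1-2s}.
\end{equation}
Thus the threshold is discontinuous at the fractional Laplacian. We do not prove that $p(a)\ge p_*$ for a fixed anisotropic density, and we do not treat exponents far above $p_*$.

The mechanism is the following. For $p$ slightly above $p_*$, a straight chain of bubbles can be in equilibrium, because the attraction between bubbles balances the excess in the exponent. The boundary repels such a chain. If the chain is bent into a V, the isotropic attraction also pulls the vertex away from the boundary, and no equilibrium is possible. Condition \eqref{H2} says that the level set of $G$ is concave at the horizontal direction $e_1$. This reverses the transversal component of the attraction, so the two arms of the V push the vertex towards the boundary and the forces can balance.

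Several ingredients come from earlier work. Infinite lattices of bubbles were constructed for prescribed curvature equations by Li, Wei and Xu \cite{LWX} and Liu and Ren \cite{LR}. The balance between attraction and a slightly supercritical exponent appears in \cite{dPFM}. Locating bubbles by local Pohozaev identities is the method of \cite{PWY}, and we write these identities in the kernel form used in \cite{OA,MW}. Here there is no coefficient to pin the bubbles, and the chain is not periodic. We therefore solve for the increments of the positions, prescribing the total force across each link. This requires only $\ell^\infty$ estimates, and a single fixed point argument then gives the solution.

Section \ref{s2} collects the tools. Theorem \ref{th3} is proved in Section \ref{s3}, and Theorems \ref{th1} and \ref{th2} in Section \ref{s4}. Section \ref{s5} deals with the optimality of $p_*$.

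\section{Preliminary}\label{s2}

From now on $\gamma=N-2s>2$, $\la x\ra=1+|x|$, and $\zeta$ is the Riemann zeta function.

For admissible $a$, the symbol of $-L$ is
$$m(\xi)=c_s\int_{\Sp}|\xi\cdot\theta|^{2s}a(\theta)\,d\theta,\qquad c_s>0,$$
which is smooth and positive away from the origin. Hence $G=\mathcal F^{-1}(1/m)$ is even, smooth away from the origin and homogeneous of degree $-\gamma$. Also $G=\int_0^\infty \mathsf p_t\,dt$, where $\mathsf p_t$ is the density of the stable process generated by $L$.

The last coordinate of this process is a nondegenerate symmetric stable process. So the exit time $\mathsf e$ from $\R^N_+$ is almost surely finite. Let $P(y,\cdot)$ be the law of the exit position starting from $y$. For $x,y\in\R^N_+$ put
$$H(x,y)=\int G(x-z)\,P(y,dz),\qquad G_+(x,y)=G(x-y)-H(x,y),$$
and put $G_+=0$ otherwise. We use two classical facts \cite[Chapter VI]{BG}: $H(x,y)=H(y,x)$, and $G_+\ge0$ is the density of the occupation measure of the process killed at time $\mathsf e$. In particular the Green function increases with the domain. We write $G_+f$ and $Hf$ for the corresponding integral operators.

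\begin{lem}\label{green}
Assume \eqref{H1} with $\delta\le\frac12$.
\begin{itemize}
\item[(1)] $H\in C^1(\R^N_+\times\R^N_+)$, and
$$0<H(x,y)\le C(|x-y|+x_N+y_N)^{-\gamma},\qquad|\nabla_xH(x,y)|\le C H(x,y)/x_N .$$
\item[(2)] The function $\mathcal H=-(\partial_{x_N}+\partial_{y_N})H$ is nonnegative, and $\mathcal H(x,y)\ge c\,x_N^{-\gamma-1}$ for $|x-y|\le c\,x_N$.
\item[(3)] Let $f$ be bounded and vanish outside $\R^N_+$, with $G*|f|$ bounded. Then $u=G_+f$ is continuous in $\R^N$ and $-Lu=f$ in $\mathcal D'(\R^N_+)$. Locally in $\R^N_+$, $u$ has $2s$ more derivatives than $f$ in the H\"older--Zygmund scale.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $H\le G(x-y)$ and $H\le Cx_N^{-\gamma}$, and by symmetry $H\le Cy_N^{-\gamma}$. Differentiating under the integral gives $|\nabla_x^kH|\le C_kx_N^{-k}H$. By symmetry $H$ is locally Lipschitz in both variables. Interpolation with the case $k=2$ shows that $\nabla_xH$, and hence $\nabla_yH$, is continuous.

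(2) The function $G_+(x+te_N,y+te_N)$ is the Green function of $\{x_N>-t\}$, so it increases with $t$. This gives $\mathcal H\ge0$. Now $H$ is homogeneous of degree $-\gamma$ and invariant under horizontal translations. Thus $\mathcal H(x,x)=\gamma H(e_N,e_N)x_N^{-\gamma-1}$, and the lower bound follows by continuity and scaling.

(3) In $\R^N_+$ we have $u=G*f-Hf$, where $Hf$ is smooth and convolution with $G$ gains $2s$ derivatives locally. Dynkin's formula gives $G_+(-L\phi)=\phi$ for $\phi\in C_c^\infty(\R^N_+)$, which is the equation. Finally,
$$|u(x)|\le\|f\|_\infty\,\mathbb E_x\min\{\mathsf e,1\}+\|G*|f|\|_\infty\,\mathbb P_x(\mathsf e>1),$$
and by scaling the right-hand side tends to $0$ as $x_N\to0$.
\end{proof}

Let $f$ and $u$ be as in Lemma \ref{green}-(3), and assume that $f$ is integrable on every slab $\{|x_1|\le R\}$. Let $X$ be a smooth vector field, bounded together with its gradient and supported in some set $\{x_N\ge1,\ |x_1|\le R\}$. We define
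\begin{equation}\label{defP}
\begin{split}
\mathcal P(X)={}&\frac12\iint f(x)f(y)\,\big(X(x)-X(y)\big)\cdot\nabla G(x-y)\,dx\,dy\\
&-\int f\,X\cdot\nabla(Hf)\,dx+\frac1{p+1}\int fu\,\dv X\,dx .
\end{split}
\end{equation}
Each term is absolutely convergent and bounded by $C\int_{|x_1|\le R}|f|\,(G*|f|)$.

\begin{lem}\label{poh}
Suppose in addition that $f=\lambda u_+^p+g$, with $p>1$, $\lambda>0$ and $g$ smooth, and that the support of $g$ meets each slab in a compact subset of $\R^N_+$. Then $u,f\in C^1(\R^N_+)$ and
$$\mathcal P(X)=\int g\,\Big(X\cdot\nabla u+\frac{u\,\dv X}{p+1}\Big)dx .$$
\end{lem}

\begin{proof}
The regularity follows by iterating Lemma \ref{green}-(3). By dominated convergence we may assume that $X$ has compact support.

Let $G^r$ be $G$ multiplied by a smooth radial cutoff that removes $B_r$. Since $\nabla G^r$ is odd,
$$-\int \dv(fX)\,G^r*f=\frac12\iint f(x)f(y)\big(X(x)-X(y)\big)\cdot\nabla G^r(x-y).$$
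Letting $r\to0$, we see that the first two terms of \eqref{defP} add up to $\int fX\cdot\nabla u$. It remains to observe that $u_+^p\big(X\cdot\nabla u+\frac{u\dv X}{p+1}\big)=\frac{1}{p+1}\dv(u_+^{p+1}X)$.
\end{proof}

Let $U=c(1+|y|^2)^{-\gamma/2}$ be the standard bubble, normalized so that $U=\Gamma*F$ with $F=U^{p_*}$. Put
$$M=\int F,\qquad V_0=y\cdot\nabla U+\tfrac\gamma2U,\qquad V_1=\partial_1U,\qquad V_2=\partial_NU .$$
Since $\gamma>2$, we can fix $\beta\in(0,1)$ such that
\begin{equation}\label{alpha}
\alpha:=2s-\beta>\frac{4s}{\gamma}=p_*-1 .
\end{equation}
Let $Y$ be the space of symmetric functions with finite norm $\|\varphi\|=\|\la y\ra^{N+\beta}\varphi\|_{L^\infty}$. Its closed balls are weak-$*$ compact and metrizable, and $\Gamma*|\varphi|\le C\|\varphi\|\,U$. Set $\mathcal L\varphi=p_*U^{p_*-1}\,\Gamma*\varphi$. Fix symmetric functions $Z_0,Z_1,Z_2\in C_c^\infty(B_1)$ with $\int Z_jV_k=\delta_{jk}$.

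\begin{lem}\label{lin}
There is a bounded linear operator $S:Y\to Y$, weak-$*$ continuous on bounded sets, such that
$$(I-\mathcal L)S\psi=\psi-\sum_{k=0}^2\Big(\int\psi V_k\Big)Z_k .$$
\end{lem}

\begin{proof}
The operator $\mathcal L$ is compact, because it is smoothing and $|\mathcal L\varphi|\le C\|\varphi\|\la y\ra^{-N-2s}$.

By the nondegeneracy theorem of D\'avila, del Pino and Sire \cite{DdPS}, every bounded solution of the equation linearized at $U$ is a combination of $V_0,\partial_1U,\dots,\partial_NU$. Hence the kernel of $I-\mathcal L$ in $Y$ is spanned by $U^{p_*-1}V_k$, $k=0,1,2$. Since $V_k=\Gamma*(p_*U^{p_*-1}V_k)$, the range is annihilated by each $V_k$. By the Fredholm alternative, these three conditions characterize the range.

Let $S\psi$ be the unique solution with $\int V_k\,S\psi=0$ for all $k$. The equation and the normalization pass to weak-$*$ limits, so uniqueness gives the continuity.
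\end{proof}

The last lemma is the nondegeneracy of a straight chain. For small $b,d\in\ell^\infty(\Z)$ put
\begin{equation}\label{qt}
q_n=1+b_n,\qquad t_0=0,\qquad t_{n+1}-t_n=1+d_n,
\end{equation}
and
$$\mathcal A_n=\sum_{j\ne n}\frac{q_nq_j}{|t_n-t_j|^{\gamma}}-2\zeta(\gamma),\qquad
\mathcal B_n=\sum_{i\le n<j}\frac{q_iq_j}{(t_j-t_i)^{\gamma+1}}-\zeta(\gamma).$$

\begin{lem}\label{chain}
For $\|b\|_\infty,\|d\|_\infty\le\rho\le\frac12$ we have $(\mathcal A,\mathcal B)=\mathcal D(b,d)+O(\rho^2)$ in $\ell^\infty\times\ell^\infty$. Here $\mathcal D$ is an invertible convolution operator, and both $\mathcal D$ and $\mathcal D^{-1}$ have $\ell^1$ kernels.
\end{lem}

\begin{proof}
The expansion is Taylor's formula, applied term by term. To compute the symbol of $\mathcal D$, attach $d_n$ and $\mathcal B_n$ to the point $n+\frac12$, and put
$$C_k=\cos\frac{k\xi}2,\qquad S_k=\frac{\sin(k\xi/2)}{k\sin(\xi/2)} .$$
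Grouping the terms in which the two indices differ by $k$, we find the symbol
$$\sum_{k\ge1}k^{-\gamma}\begin{pmatrix}4C_k^2&-2\gamma C_kS_k\\ 2C_kS_k&-(\gamma+1)S_k^2\end{pmatrix}.$$
By the Cauchy--Schwarz inequality its determinant is at most $-4\big(\sum k^{-\gamma}C_k^2\big)\big(\sum k^{-\gamma}S_k^2\big)$. This is negative, since $S_1=1$ and $C_1,C_2$ have no common zero. Wiener's lemma completes the proof.
\end{proof}

\section{Existence in the half space $\R^N_+$}\label{s3}

This section contains the proof of Theorem \ref{th3}. For $p>p_*$ define $\e>0$ by
\begin{equation}\label{eps}
\frac{p-p_*}{p+1}\int FU=2\zeta(\gamma)\,c_0M^2\,\e^\gamma .
\end{equation}
Then $\e\to0$ and $\e^{p-p_*}\to1$ as $p\to p_*$. We shall solve
$$f=\e^{2s}u_+^p,\qquad u=G_+f,$$
and $\e^{2s/(p-1)}u$ will be the required solution.

The parameters are chosen in the following order:
\begin{itemize}
\item a small $\rho=\rho(N,s)$, and $\delta=\rho^4$;
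\item constants $K_1,K_2\ge1\ge K_0>0$, depending on $a$;
\item a large height $h$, with which we put $\vartheta=h^{(1-\gamma)/2}$ and $\Lambda=h/\vartheta$;
\item a small $\e$.
\end{itemize}
The constants in $O(\rho^k)$ depend only on $N$ and $s$. Those in $O(\vartheta^k)$ do not depend on $h$ or $\e$. The symbol $o(1)$ refers to $\e\to0$ with the other parameters fixed. All estimates are uniform in $n\in\Z$ and in the configuration.

\medskip\noindent
\textbf{Step 1. The configurations.}
Let $\sg(n)=1$ for $n\ge0$ and $\sg(n)=-1$ for $n<0$. Let $\mathcal K$ be the set of sequences $(\varphi_n,b_n,d_n,\sigma_n)_{n\in\Z}$ in $Y\times\R^3$ such that
\begin{gather}
\|\varphi_n\|\le\rho^2,\qquad|b_n|\le\rho,\qquad|d_n|\le\rho,\label{K1}\\
|\sigma_n|\le\vartheta\min\{K_1(1+|n|/\Lambda),K_2\},\qquad
\sg(n)\sigma_n\ge\begin{cases}-\vartheta/4,&|n|<\Lambda,\\ K_0\vartheta,&|n|\ge\Lambda.\end{cases}\label{K2}
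\end{gather}
This set is nonempty and convex. It is compact and metrizable for the product topology, with the weak-$*$ topology on each copy of $Y$.

Define $q_n,t_n$ by \eqref{qt}, and set
$$h_0=h,\qquad h_{n+1}-h_n=\sigma_n,\qquad x_n=t_ne_1+h_nv .$$
Here and below, $x_n,x_i,x_j$ denote these points, while $x_1$ and $x_N$ remain coordinates of the variable $x$. The point $x_n$ has height $h_n$. For small $\rho$ and large $h$ we have $|x_{n+1}-x_n-e_1|\le\frac1{10}$. By \eqref{K2},
\begin{equation}\label{heights}
h_n\ge\frac h2+K_0\vartheta\,(|n|-\Lambda-1)_+\ \text{ for all }n,\qquad h_n\le(1+2K_1)h\ \text{ for }|n|\le\Lambda .
\end{equation}
Put $\e_n=\e q_n^{2/\gamma}$ and
$$f_n(x)=q_n\e_n^{-N}(F+\varphi_n)\Big(\frac{x-x_n}{\e_n}\Big),\qquad f=\mathbf 1_{\R^N_+}\sum_nf_n,\qquad u=G_+f .$$
Then
$$M_n:=\int f_n=q_nM\big(1+O(\rho^2)\big),\qquad|f_n|\le C\omega_n,\quad\text{where }\omega_n=\e^\beta(\e+|x-x_n|)^{-N-\beta}.$$
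Let $D(x)=\min_j|x-x_j|$. Counting points of the chain, we get for every $k>1$
\begin{equation}\label{count}
c\,(\e+D)^{-k}(1+D)\le\sum_j(\e+|x-x_j|)^{-k}\le C(\e+D)^{-k}(1+D).
\end{equation}
Since $G*|f_j|\le C(\e+|x-x_j|)^{-\gamma}$, it follows that
\begin{equation}\label{ubound}
|u|\le G*|f|\le C(\e+D)^{-\gamma}(1+D).
\end{equation}
Moreover $f$ is integrable on slabs, so the functional $\mathcal P$ is defined.

\medskip\noindent
\textbf{Step 2. The equation for the profiles.}
Consider the partition of unity $\chi_n=\omega_n^2/\sum_j\omega_j^2$, and define
$$\mathcal R_n(y)=q_n^{-1}\e_n^N\big(\e^{2s}u_+^p\chi_n\big)(x_n+\e_ny)-F(y)-\mathcal L\varphi_n(y).$$
This function is symmetric. We claim that
\begin{equation}\label{Rn}
\|\mathcal R_n\|\le O(\rho^4)+o(1).
\end{equation}

By \eqref{count}, \eqref{ubound} and $\e^{p-p_*}\to1$,
$$\frac{\e^{2s}u_+^p\chi_n}{\omega_n}\le C\Big(\frac{\e}{\e+D}\Big)^{\alpha}(1+D)^{p-1}\Big(\frac{\e+D}{\e+|x-x_n|}\Big)^{N+\beta}.$$
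For $D\le1$ the right-hand side is at most $C\e^\alpha(\e+|x-x_n|)^{-\alpha}$. For $D\ge1$ it is at most $C\e^\alpha$, because $p-1<\alpha$ by \eqref{alpha}. Hence
\begin{equation}\label{far}
\la y\ra^{N+\beta}|\mathcal R_n(y)|\le C\big(\la y\ra^{-\alpha}+\e^\alpha\big).
\end{equation}

On $B_{1/4}(x_n)$ the difference $u-G*f_n$ is bounded independently of $\e$. So, uniformly for $y$ in bounded sets, \eqref{H1} gives
\begin{equation}\label{local}
\widetilde u_n(y):=q_n^{-1}\e_n^{\gamma}\,u(x_n+\e_ny)=U+\Gamma*\varphi_n+O(\rho^4)U+o(1).
\end{equation}
The first term of $\mathcal R_n$ equals $\chi_n\,(q_n\e_n^{-\gamma})^{p-p_*}(\widetilde u_n)_+^p$, and its first two factors tend to $1$ on bounded sets of $y$. Since $|\Gamma*\varphi_n|\le C\rho^2U$, Taylor's formula gives $\mathcal R_n=O(\rho^4)F+o(1)$ on bounded sets. Together with \eqref{far}, this proves \eqref{Rn}.

\medskip\noindent
\textbf{Step 3. Expansion of the Pohozaev functionals.}
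Let $\psi_0\in C_c^\infty(B_{1/3})$ be equal to $1$ on $B_{1/4}$. Let $\psi$ be a smooth nondecreasing function with $\psi=0$ on $(-\infty,-\frac18]$ and $\psi=1$ on $[\frac18,\infty)$. Let $\xi_n$ be the first coordinate of $(x_n+x_{n+1})/2$. For $e\in\{e_1,v\}$ put
$$X_n^0=(x-x_n)\,\psi_0(x-x_n),\qquad X_n^e=\psi\big(x_N-\tfrac32\big)\big(\psi(x_1-\xi_0)-\psi(x_1-\xi_n)\big)\,e .$$
On $B_{1/4}(x_j)$ we have $X_n^e=\iota_n(j)e$, where $\iota_n(j)=\mathbf 1_{j>0}-\mathbf 1_{j>n}$. Define the force across the $n$-th link and the accumulated boundary force by
$$T_n^e=\sum_{i\le n<j}M_iM_j\,e\cdot\nabla G(x_j-x_i),\qquad Q_n^e=-\sum_{i,j}\iota_n(i)M_iM_j\,e\cdot\nabla_xH(x_i,x_j).$$
We claim that
\begin{align}
\mathcal P(X_n^e)&=T_0^e-T_n^e+Q_n^e+o(1),\label{Pe}\\
\mathcal P(X_n^0)&=\frac\gamma2\sum_{j\ne n}M_nM_jG(x_n-x_j)-\gamma\zeta(\gamma)c_0M^2+O(\rho^2)+O(\vartheta^2)+o(1).\label{P0}
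\end{align}

In this step the constants $C,c$ may depend on $h$. Let $r=\e^{\beta/(2N+2\beta)}$, and call $E_j=B_r(x_j)$ the $j$-th core. Write $f=f^c+f^t$, where $f^c$ is the restriction of $f$ to the union of the cores. Then
$$\int_{E_j}f=M_j+o(1),\qquad|f^t|\le C\e^{\beta/2}\,\overline\omega,\quad\text{where }\overline\omega=\mathbf 1_{\R^N_+}\sum_j\la x-x_j\ra^{-N-\beta}.$$
The function $\mu=|f^c|+\overline\omega$ has the following properties.
\begin{itemize}
\item[(a)] Its integral over any slab $\{|x_1-t|\le1\}$ is at most $C$.
\item[(b)] Its integral over $\Omega=\{0<x_N<2\}$ is at most $C\sum_jh_j^{-1-\beta}\le C$.
\item[(c)] $\Gamma*\overline\omega\le C$ everywhere, and $\Gamma*\mu\le C$ where $D\ge\frac14$.
\item[(d)] $\iint H(x,y)\mu(x)\mu(y)\,dx\,dy\le C$.
\end{itemize}
Only (d) needs an argument. We have $h_j\ge c\la j\ra$ and $|x_j|\le C\la j\ra$. So, for $c'>0$ small, every $x\in\R^N_+$ outside $E=\{x_N\ge c'\la x_1\ra\}$ satisfies $|x-x_j|\ge c(\la x\ra+\la j\ra)$. Thus $\mu\le C\la x\ra^{1-N-\beta}$ outside $E$, and the convolution of this function with $\Gamma$ is at most $C\la x\ra^{1-\gamma}$. For $y\in E$, Lemma \ref{green} gives $H(x,y)\le C(\la x_1\ra+\la y_1\ra)^{-\gamma}$. By (a) we obtain $H\mu(x)\le C\la x_1\ra^{1-\gamma}$. A second use of (a), with $\gamma>2$, gives (d).

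\smallskip\noindent\emph{Proof of \eqref{Pe}.}
Let $X=X_n^e$. We first show that all terms containing $f^t$ are $O(\e^{\beta/2})$.

For the second integral in \eqref{defP} this follows from (d), since $|\nabla_xH|\le CH$ on the support of $X$. For the third it follows from (a), (b) and (c), since $\dv X$ is supported in two slabs and in $\Omega$, where $D\ge\frac14$. For the first it suffices to bound
$$\iint\overline\omega(x)\mu(y)\,\Delta(x,y)\,|x-y|^{-\gamma-1}dx\,dy,$$
where $\Delta\le C\min\{1,|x-y|\}$ is the increment of one of the three cutoffs defining $X$.
\begin{itemize}
\item For the cutoff in $x_N$, one of the two points lies in $\Omega$, and (b) and (c) apply.
\item For a cutoff in $x_1$, the pairs with $|x_1-y_1|\le1$ lie in a slab of fixed width, and (a) and (c) apply. The other pairs straddle the cut, and by (a) they contribute at most $C\sum_{i,j\ge0}\la i+j\ra^{-\gamma-1}$.
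\end{itemize}

Now $X$ is constant on each core. So the terms containing only $f^c$ in the first integral add up to
$$\sum_{i<j}\big(\iota_n(j)-\iota_n(i)\big)M_iM_j\,e\cdot\nabla G(x_j-x_i)+o(1)=T_0^e-T_n^e+o(1).$$
In the second integral they give $Q_n^e+o(1)$. Indeed $\nabla_xH$ is continuous, and the series is dominated by $C\sum_{i,j}(\la i\ra+\la j\ra)^{-\gamma}<\infty$. In the third integral they vanish. This proves \eqref{Pe}.

\smallskip\noindent\emph{Proof of \eqref{P0}.}
By (a) and (c), the terms containing $f^t$ are again $O(\e^{\beta/2})$. The field $X_n^0$ is $O(r)$ on $E_n$ and vanishes on the other cores. So the second integral is $o(1)$. By Euler's identity $z\cdot\nabla G(z)=-\gamma G(z)$, the first integral is $-\frac\gamma2I_n+o(1)$, where
$$I_n=\iint_{E_n\times E_n}f(x)f(y)G(x-y)\,dx\,dy=\e^{-\gamma}\Big(\int FU+O(\rho^2)+o(1)\Big).$$
Lemma \ref{green} gives $\sum_jH(x_n,x_j)=O(h^{1-\gamma})=O(\vartheta^2)$. Hence the third integral is
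$$\frac N{p+1}\Big(I_n+\sum_{j\ne n}M_nM_jG(x_n-x_j)\Big)+O(\vartheta^2)+o(1).$$
Since $\frac N{p+1}-\frac\gamma2=-\frac\gamma2\,\frac{p-p_*}{p+1}$, formula \eqref{P0} follows from \eqref{eps}.

\medskip\noindent
\textbf{Step 4. A map from $\mathcal K$ to itself.}
Put
$$\mathcal T_n^e=T_0^e-\mathcal P(X_n^e)=T_n^e-Q_n^e+o(1).$$
In this step the constants $C,c$ may depend on $a$, but not on $K_0,K_1,K_2,h,\e$. By Lemma \ref{green} and \eqref{heights},
\begin{equation}\label{force}
\sum_j|\nabla_xH(x_i,x_j)|\le Ch_i^{-\gamma},\qquad\sum_ih_i^{-\gamma}\le C\vartheta\,(1+1/K_0).
\end{equation}
We also have $x_j-x_i=(t_j-t_i)(e_1+\varsigma v)$ with $\varsigma=\frac{h_j-h_i}{t_j-t_i}=O(\vartheta)$.

\smallskip\noindent\emph{Masses and spacings.}
By homogeneity, $e_1\cdot\nabla G(e_1)=-\gamma G(e_1)$, and $G(e_1)=c_0(1+O(\rho^4))$ by \eqref{H1}. By \eqref{force}, $Q_n^{e_1}=O(\vartheta)$. Therefore \eqref{Pe} and \eqref{P0} give
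\begin{align*}
\widetilde{\mathcal A}_n&:=\frac{2\mathcal P(X_n^0)}{\gamma c_0M^2}=\mathcal A_n+O(\rho^2)+O(\vartheta)+o(1),\\
\widetilde{\mathcal B}_n&:=-\frac{\mathcal T_n^{e_1}}{\gamma c_0M^2}-\zeta(\gamma)=\mathcal B_n+O(\rho^2)+O(\vartheta)+o(1).
\end{align*}
Define
\begin{equation}\label{map1}
\varphi_n'=S\mathcal R_n,\qquad(b',d')=(b,d)-\mathcal D^{-1}(\widetilde{\mathcal A},\widetilde{\mathcal B}).
\end{equation}
By \eqref{Rn} and Lemma \ref{chain}, $\|\varphi_n'\|\le O(\rho^4)+o(1)$ and $|b_n'|+|d_n'|\le O(\rho^2)+O(\vartheta)+o(1)$. So \eqref{K1} is preserved if $\rho$ is small, $h$ is large and $\e$ is small.

\smallskip\noindent\emph{Slopes.}
By \eqref{H2}, $v\cdot\nabla G(e_1+\varsigma v)=\kappa\varsigma+O(\vartheta^2)$. Thus $T^v=\mathcal W\sigma+O(\vartheta^2)$, where
$$\mathcal W_{nl}=\kappa\sum_{i\le\min\{n,l\},\ j>\max\{n,l\}}\frac{M_iM_j}{(t_j-t_i)^{\gamma+2}}=\kappa M^2w_{n-l}\big(1+O(\rho)\big),\qquad w_l=\sum_{k>|l|}\frac{k-|l|}{k^{\gamma+2}} .$$
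We have $w_0=\zeta(\gamma+1)>1$ and $\sum_lw_l=\zeta(\gamma)<2$. So for small $\rho$ the matrix $\mathcal W$ is strictly diagonally dominant. A Neumann series shows that it is invertible, with $|(\mathcal W^{-1})_{nl}|\le\kappa^{-1}\widetilde w_{n-l}$ for a sequence $\widetilde w\in\ell^1$ depending only on $N$ and $s$. The row sums of $\mathcal W$ are $\kappa M^2\zeta(\gamma)(1+O(\rho))$. Hence the row sums $\lambda_n$ of $\mathcal W^{-1}$ satisfy
\begin{equation}\label{rows}
0<c\le\lambda_n\le C .
\end{equation}
This is where the sign of $\kappa$ is used. Define
\begin{equation}\label{map2}
\sigma'=\sigma-\mathcal W^{-1}\mathcal T^v=\mathcal W^{-1}Q^v+O(\vartheta^2)+o(1).
\end{equation}

To estimate $Q^v$, put
$$\pi_i=\frac12\sum_jM_iM_j\mathcal H(x_i,x_j)\ge0,\qquad\Pi_n=\sum_i\iota_n(i)\pi_i .$$
Since $H$ is invariant under horizontal translations, $(v\cdot\nabla_x+v\cdot\nabla_y)H=-\mathcal H$. Symmetrizing in $i$ and $j$, we get
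$$Q_n^v-\Pi_n=-\frac12\sum_{i,j}\big(\iota_n(j)-\iota_n(i)\big)M_iM_j\,v\cdot\nabla_yH(x_i,x_j).$$
Only pairs separated by the link $0$ or the link $n$ contribute. Hence
$$|Q_n^v-\Pi_n|\le Ch^{-1}\sum_{k\ge1}k(h+k)^{-\gamma}\le C\vartheta^2 .$$
Lemma \ref{green} and \eqref{force} give
$$c\,h_i^{-\gamma}\le\pi_i\le Ch^{-\gamma}=C\vartheta/\Lambda,\qquad\sum_i\pi_i\le C\vartheta(1+1/K_0).$$
For the lower bound we kept only the indices with $|i-j|\le ch_i$. Together with \eqref{heights} and \eqref{rows}, this yields constants $C_0,c_1>0$ such that
\begin{equation}\label{Pi}
\begin{aligned}
0\le\sg(n)\lambda_n\Pi_n&\le C_0\vartheta\min\{|n|/\Lambda,\,1+1/K_0\}&&\text{for all }n,\\
\sg(n)\lambda_n\Pi_n&\ge c_1(1+2K_1)^{-\gamma}\vartheta&&\text{for }|n|\ge\Lambda .
\end{aligned}
\end{equation}
Moreover, $\Pi$ varies slowly, so that
\begin{equation}\label{slow}
|\sigma_n'-\lambda_n\Pi_n|\le C\vartheta\sum_l\widetilde w_l\min\{|l|/\Lambda,\,1+1/K_0\}+O(\vartheta^2)+o(1).
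\end{equation}
We now fix
$$K_1=C_0+1,\qquad K_0=\min\Big\{\frac14,\frac{c_1}2(1+2K_1)^{-\gamma}\Big\},\qquad K_2=C_0(1+1/K_0)+1 .$$
As $h\to\infty$ we have $\vartheta\to0$ and $\Lambda\to\infty$. So we can choose $h$, and then $\e$, such that the right-hand side of \eqref{slow} is at most $K_0\vartheta$. By \eqref{Pi}, $\sigma'$ then satisfies \eqref{K2}.

\medskip\noindent
\textbf{Step 5. Conclusion.}
For fixed $\e$, the map defined by \eqref{map1} and \eqref{map2} is continuous on $\mathcal K$. To see this, let a sequence of configurations converge. Each $f_j$ then converges weak-$*$, under a fixed majorant $C\la x\ra^{-N-\beta}$. The fields $X_n^0$ and $X_n^e$ converge uniformly together with their gradients. The contribution of the indices $|j|>J$ to $u(x)$, to $T_0^e$ and to each value of $\mathcal P$ tends to $0$ as $J\to\infty$, uniformly on $\mathcal K$. So all these quantities converge, and each $\mathcal R_n$ converges pointwise and boundedly in $Y$. Finally, $S$ is weak-$*$ continuous, and the entries of $\mathcal D^{-1}$ and $\mathcal W^{-1}$ are continuous and dominated by fixed $\ell^1$ kernels.

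The Schauder--Tychonoff theorem gives a fixed point. At this point $\widetilde{\mathcal A}=\widetilde{\mathcal B}=\mathcal T^v=0$. In particular $\mathcal T_n^e$ does not depend on $n$, and $X_0^e=0$. Therefore
\begin{equation}\label{zero}
\mathcal P(X_n^0)=\mathcal P(X_n^{e_1})=\mathcal P(X_n^v)=0\quad\text{for all }n .
\end{equation}
By Lemma \ref{lin}, $(I-\mathcal L)\varphi_n=\mathcal R_n-\sum_kc_{nk}Z_k$ for some numbers $c_{nk}$. Rescaling and summing over $n$, we obtain
$$f=\e^{2s}u_+^p-\sum_{n,k}c_{nk}\,q_n\e_n^{-N}Z_k\Big(\frac{x-x_n}{\e_n}\Big).$$
Apply Lemma \ref{poh} to $X_n^0$ and to $X_n^e-X_{n-1}^e$. The latter field equals $e$ on the $n$-th core and vanishes on the others. Since $e_1$ and $v$ span the same plane as $e_1$ and $e_N$, \eqref{zero} gives
$$\sum_kc_{nk}\int Z_k\Big(y\cdot\nabla\widetilde u_n+\frac{N}{p+1}\widetilde u_n\Big)=\sum_kc_{nk}\int Z_k\,\partial_1\widetilde u_n=\sum_kc_{nk}\int Z_k\,\partial_N\widetilde u_n=0 .$$
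Integrating by parts and using \eqref{local}, we see that the matrix of this system is $\mathrm{Id}+O(\rho^2)+o(1)$. Hence all the $c_{nk}$ vanish.

Thus $f=\e^{2s}u_+^p\ge0$, and so $u\ge0$. The function $u$ is bounded by \eqref{ubound} and nontrivial by \eqref{local}. By Lemma \ref{green}-(3) it is continuous in $\R^N$ and solves $-Lu=\e^{2s}u^p$ pointwise in $\R^N_+$.

Let $\Sigma\subset\R^N_+$ be an open convex cone on which $a>0$. If $u(x)=0$ for some $x\in\R^N_+$, the equation forces $u=0$ on $x\pm\Sigma$. Repeating the argument at the points of $x+\Sigma$ gives $u=0$ on $x+\Sigma-\Sigma=\R^N$, a contradiction. So $u>0$ in $\R^N_+$, and Lemma \ref{green}-(3) shows that $u$ is smooth there. By \eqref{ubound}, $u$ tends to zero along vertical lines. This proves Theorem \ref{th3}.\qed

\section{Operators with a nonconvex level set}\label{s4}

We now construct densities satisfying \eqref{H1} and \eqref{H2}. The first condition is stable under weak perturbations.

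\begin{lem}\label{conv}
Let $a_j,a$ be admissible, with $a_j\le A$ for a constant $A$ and $a_j\to a$ in $L^1(\Sp)$. Then $G_j\to G$ uniformly on $\Sp$.
\end{lem}

\begin{proof}
The symbols converge uniformly on $\Sp$. Hence the densities $\mathsf p^j_1$ converge uniformly to $\mathsf p_1$, with uniformly bounded derivatives of every order.

The isotropic density $\mathsf p^A_1$ associated with the constant $A$ is the convolution of $\mathsf p^j_1$ with the stable law associated with $A-a_j$. These laws are tight, so each gives mass at least $\frac12$ to a fixed ball $B_R$. Thus
$$\int_{B_1(x)}\mathsf p^j_1\le2\int_{B_{R+1}(x)}\mathsf p^A_1\le C\la x\ra^{-N-2s}.$$
On $B_1(x)$ we have the interpolation inequality $\|g\|_{L^\infty}\le C\|g\|_{L^1}^{k/(k+N)}\|g\|_{C^k}^{N/(k+N)}$. Taking $k$ large, we get $\mathsf p_1^j\le C\la x\ra^{-N}$. The conclusion follows from
$$G_j(\theta)=2s\int_0^\infty r^{\gamma-1}\mathsf p_1^j(r\theta)\,dr .\qedhere$$
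\end{proof}

For $s<\frac12$ and a smooth even function $g$ on $\R$ with $|g(w)|\le C\la w\ra^{2s}$, put
$$J[g]=\int_0^\infty\Big(g(w)-g(0)-\frac12g''(0)w^2\Big)w^{2s-4}\,dw .$$
Note that $J[g(\lambda\,\cdot)]=|\lambda|^{3-2s}J[g]$.

\begin{lem}\label{slice}
Let $s<\frac12$, let $a$ be admissible and depend only on $\theta_N$, and put $\varrho(w)=1/m(we_1+e_N)$. Then $\partial_N^2G(e_1)=-c\,J[\varrho]$ with $c=c(N,s)>0$.
\end{lem}

\begin{proof}
Fix an even function $\phi\in C_c^\infty(\R^{N-1}\setminus\{0\})$ with $\phi\ge0$ and $\phi\not\equiv0$, and let $g(x_N)=\int G(x',x_N)\phi(x')\,dx'$. By symmetry and homogeneity,
$$g''(0)=\partial_N^2G(e_1)\int\phi\,|x'|^{-\gamma-2}dx' .$$
On the other hand,
$$\widehat g(t)=(2\pi)^{1-N}\int\widehat\phi(\xi')\,|t|^{-2s}\varrho\big(|\xi'|/|t|\big)\,d\xi' .$$
All moments of $\widehat\phi$ vanish, so we may subtract from $\varrho$ its second order Taylor polynomial. After this subtraction, the double integral in $g''(0)=-\frac1{2\pi}\int t^2\,\widehat g(t)\,dt$ converges absolutely. The substitution $t=\pm|\xi'|/w$ shows that it equals a constant, independent of $a$, times $J[\varrho]$.

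To find the sign, take $a\equiv1$. Then $\varrho$ is a positive multiple of $(1+w^2)^{-s}$, which is convex in $w^2$. So $J[\varrho]>0$, while $\partial_N^2\Gamma(e_1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The densities $a_\tau$ are admissible and symmetric. By Lemma \ref{conv} they satisfy \eqref{H1} for small $\tau$. They are even in $\theta_N$, so $\partial_NG(e_1)=0$. By Theorem \ref{th3} with $v=e_N$ and Lemma \ref{slice}, it suffices to prove that $J[\varrho_\tau]\to-\infty$. The index $0$ will refer to $a\equiv1$.

Write $\theta=(\omega,\tau z)/\sqrt{1+\tau^2z^2}$ with $\omega\in\mathbb S^{N-2}$ and $z\in\R$. Then
$$(m_0-m_\tau)(\tau we_1+e_N)=\tau^{1+2s}\Psi_\tau(w),\qquad\Psi_\tau(w)=c_s\int_{\mathbb S^{N-2}}\big(|\cdot|^{2s}*\eta_\tau\big)(w\omega_1)\,d\omega,$$
where
$$\eta_\tau(z)=(1+\tau^2z^2)^{-s-N/2}\,\eta\big(z/\sqrt{1+\tau^2z^2}\big)\to\eta\quad\text{in }C_c^\infty(\R).$$
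Hence
$$(\varrho_\tau-\varrho_0)(\tau w)=\tau^{1+2s}Y_\tau(w),\qquad Y_\tau(w)=\Psi_\tau(w)\,\varrho_\tau(\tau w)\,\varrho_0(\tau w).$$
We have $|Y_\tau|\le C\la w\ra^{2s}$, and $Y_\tau\to\varrho_0(0)^2\Psi_0$ in $C^4_{loc}$, where $\Psi_0$ is defined with $\eta$ in place of $\eta_\tau$. By scaling and dominated convergence,
$$J[\varrho_\tau]-J[\varrho_0]=\tau^{4s-2}J[Y_\tau],\qquad J[Y_\tau]\to c\,J\big[|\cdot|^{2s}*\eta\big],\quad c>0 .$$
Let $g=|\cdot|^{2s}*\eta$. Taking Fourier transforms, $g''$ is a positive multiple of $(-\partial^2)^{\frac12-s}\eta$. Two integrations by parts give, with positive constants $c,c'$,
$$J[g]=c\int_0^\infty\big(g''(w)-g''(0)\big)w^{2s-2}\,dw=-c'\,(-\partial^2)^{1-2s}\eta(0).$$
This is negative, because $0<1-2s<1$ and the nonconstant function $\eta$ attains its maximum at $0$. Since $4s-2<0$, we conclude that $J[\varrho_\tau]\to-\infty$.
\end{proof}

For general $s$ we argue by contradiction, using the fact that convexity implies a Lipschitz bound.

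\begin{lem}\label{spike}
Let $0<s<1$, $N>2+2s$, $\delta\in(0,\frac12)$ and $\lambda_0>0$. There is an admissible symmetric density $a\ge1$ with $\|a-1\|_{L^1}\le2\lambda_0$ that satisfies \eqref{H1} and \eqref{H2}.
\end{lem}

\begin{proof}
Let $k_r\ge0$ be smooth even functions on $\Sp$ that depend only on $\theta_1$, have integral $2$, and converge weakly to $\delta_{e_1}+\delta_{-e_1}$ as $r\to0$. Let $G_{\lambda,r}$ correspond to $a=1+\lambda k_r$, for $0\le\lambda\le\lambda_0$. Call $(\lambda,r)$ \emph{good} if \eqref{H1} holds.

Suppose that for every good pair the function $\Phi=G_{\lambda,r}^{-1/\gamma}$ is convex in the $(x_1,x_N)$-plane. It is homogeneous of degree one, comparable to $|x|$, and invariant under rotations about $e_1$. So the functions $G_{\lambda,r}$, for good pairs, are uniformly Lipschitz on $\Sp$.

As $\lambda\to0$, $G_{\lambda,r}\to\Gamma$ in the sense of distributions, uniformly in $r$. By the Arzel\`a--Ascoli theorem there is $\lambda_1\in(0,\lambda_0]$ such that every good pair with $\lambda\le\lambda_1$ satisfies \eqref{H1} with $\delta/2$. By Lemma \ref{conv}, $G_{\lambda,r}$ depends continuously on $\lambda$. Starting from $\lambda=0$, we deduce that $(\lambda_1,r)$ is good for every $r$.

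Letting $r\to0$, we find that
$$G^*(x)=\int_0^\infty\int_\R\mathsf p_t^0(x-ze_1)\,\mathsf q_t(z)\,dz\,dt$$
agrees almost everywhere with a homogeneous function that is Lipschitz near $e_1$. Here $\mathsf p^0_t$ is the isotropic stable density and $\mathsf q_t$ is a one-dimensional symmetric $2s$-stable density. The first is strictly radially decreasing. The second satisfies $\mathsf q_t(z)\ge ct$ for $t\le1$ and $|z-1|\le\frac12$.

For small $y\perp e_1$, the integrand defining $G^*(e_1+y)-G^*(e_1+2y)$ is nonnegative. Keeping only the region $\frac12|y|^{2s}\le t\le|y|^{2s}$, $|z-1|\le|y|$, we obtain
$$G^*(e_1+y)-G^*(e_1+2y)\ge c\,|y|^{1+4s-N}\quad\text{for almost every small }y\perp e_1 .$$
Since $N>4s$, this contradicts the Lipschitz bound.

So for some good pair, the Hessian of $\Phi$ restricted to the plane has a negative eigenvalue at some unit vector. Rotate the plane so that this vector becomes $e_1$; the density remains symmetric. Choose $v\in e_N+\R e_1$ with $\nabla\Phi(e_1)\cdot v=0$. Since $D^2\Phi(e_1)e_1=0$, we have $D^2\Phi(e_1)v\cdot v<0$. This is \eqref{H2}.
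\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Part (1) follows from Lemma \ref{spike} and Theorem \ref{th3}.

For the other parts we use linear changes of variables. Let $B$ be an invertible linear map that preserves $\R^N_+$. If $u$ solves \eqref{P}, then $u\circ B^{-1}$ solves \eqref{P} for another admissible density, whose cone of diffusion is the image under $B$ of the original one.

For (3), take in Theorem \ref{th1} a function $\eta$ equal to $1$ near $0$, and stretch the variable $x_N$ by a large factor.

For (2), take $a$ from Lemma \ref{spike}, with $\delta/2$ in place of $\delta$. Multiply it by $1-\eta(\theta_1/\tau')$, with the same $\eta$ and $\tau'$ small. By Lemma \ref{conv}, \eqref{H1} holds. By uniform convergence, $G^{-1/\gamma}$ is still nonconvex in the $(x_1,x_N)$-plane at some point near $e_1$. Rotating as before, we get a density to which Theorem \ref{th3} applies. It vanishes in a conical neighbourhood of a hyperplane that does not contain $e_1$.

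Let $B$ be the identity on this hyperplane and multiply $e_1$ by a large factor. Then $B$ preserves the coordinate $x_N$ and maps the cone of diffusion into $\Sigma_{e_1,\tau}$. A rotation about $e_N$ takes $e_1$ to $\nu$.
\end{proof}

\section{Optimality of the exponent $\frac{N+2s}{N-2s}$}\label{s5}

The next result, together with Theorem \ref{th1} and \eqref{range}, proves \eqref{jump}. It applies in the same way to the densities of Theorem \ref{th2}-(1).

\begin{thm}\label{th4}
For every $q<p_*$ there is $\delta'>0$ such that, if $a$ is admissible and $\|a-1\|_{L^1}\le\delta'$, then \eqref{P} has no bounded solution for $1\le p\le q$.
\end{thm}

\begin{proof}
Otherwise there are densities $a_j\to1$ in $L^1$, exponents $p_j\to p\le q$, and bounded solutions $u_j$. By \cite[Theorem 1.1]{BDG}, $p_j>\frac{N+s}{N-s}$, so $p>1$. After rescaling we may assume that $\sup u_j=1$.

The function $(x_N)_+^s$ is $L_j$-harmonic in $\R^N_+$, see \cite[Section 2]{BDG}. Hence $w=\min\{(x_N)_+^s,1\}$ satisfies $-L_jw\ge c>0$ for $0<x_N<1$, with $c$ independent of $j$. We claim that $u_j\le Cw$ with $C=1+2/c$. If not, then for small $t>0$ the function $u_j-Cw-t\la x_*\ra$, where $\la x_*\ra:=(1+|x|^2)^{s/2}$, has a positive maximum at a point with $0<x_N<1$. At that point $-L_j$ of this function is nonnegative, but it is also at most $-1+O(t)$, a contradiction.

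Choose $z_j$ with $u_j(z_j)\ge\frac12$. By the claim, these points stay away from the boundary. The interior H\"older estimates of Ros-Oton and Serra \cite{RS} depend only on $N$, $s$, an upper bound for $\int a_j$ and a positive lower bound for $\inf_{|\nu|=1}\int|\nu\cdot\theta|^{2s}a_j$. They are therefore uniform in $j$.

Along a subsequence, $u_j(\cdot+z_j)$ converges locally uniformly to a bounded function $u\ge0$ with $u(0)\ge\frac12$. The weak formulation passes to the limit because $a_j\to1$ in $L^1$. So a multiple of $u$ solves $(-\Delta)^su=u^p$, either in a half-space with zero exterior data or in $\R^N$. Since $1<p<p_*$, the first case is excluded by \cite[Theorem 1.2]{FW}. The second is excluded by the whole-space Liouville theorem of \cite{JLX}, as stated in \cite[Theorem 1.3]{FW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an, A. Quaas, \emph{Monotonicity of solutions for some nonlocal elliptic problems in half-spaces}, Calc. Var. Partial Differential Equations 56 (2017).

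\bibitem{BDG} I. Birindelli, L. Du, G. Galise, \emph{Liouville results for semilinear integral equations with conical diffusion}, arXiv:2406.12720.

\bibitem{BG} R. M. Blumenthal, R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{CFY} W. Chen, Y. Fang, R. Yang, \emph{Liouville theorems involving the fractional Laplacian on a half space}, Adv. Math. 274 (2015), 167--198.

\bibitem{CGW} W. Chen, Y. Guo, L. Wu, \emph{Monotonicity for the fractional semi-linear problem in a half space}, arXiv:2603.14627.

\bibitem{CLZ} Z. Chen, C.-S. Lin, W. Zou, \emph{Monotonicity and nonexistence results to cooperative systems in the half space}, J. Funct. Anal. 266 (2014), 1088--1105.

\bibitem{Da} E. N. Dancer, \emph{Some notes on the method of moving planes}, Bull. Austral. Math. Soc. 46 (1992), 425--434.

\bibitem{DdPS} J. D\'avila, M. del Pino, Y. Sire, \emph{Nondegeneracy of the bubble in the critical case for nonlocal equations}, Proc. Amer. Math. Soc. 141 (2013), 3865--3870.

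\bibitem{dPFM} M. del Pino, P. Felmer, M. Musso, \emph{Two-bubble solutions in the super-critical Bahri--Coron's problem}, Calc. Var. Partial Differential Equations 16 (2003), 113--145.

\bibitem{DY} L. Du, M. Yang, \emph{On elliptic equations with $N$-independent stable operators}, arXiv:2501.00198.

\bibitem{DSS} L. Dupaigne, B. Sirakov, Ph. Souplet, \emph{A Liouville-type theorem for the Lane--Emden equation in a half-space}, Int. Math. Res. Not. (2022).

\bibitem{FW} M. M. Fall, T. Weth, \emph{Monotonicity and nonexistence results for some fractional elliptic problems in the half-space}, Commun. Contemp. Math. 18 (2016); arXiv:1309.7230.

\bibitem{GS} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{JLX} T. Jin, Y. Y. Li, J. Xiong, \emph{On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions}, J. Eur. Math. Soc. 16 (2014), 1111--1171.

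\bibitem{KL} T. Kim, T. Lee, \emph{Liouville theorems for nonlocal Lane--Emden inequalities with degenerate kernels}, arXiv:2602.13822.

\bibitem{LWX} Y. Y. Li, J. Wei, H. Xu, \emph{Multi-bump solutions of $-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ on lattices in $\R^n$}, J. Reine Angew. Math. 743 (2018), 163--211.

\bibitem{LR} C. Liu, Q. Ren, \emph{Multi-bump solutions for fractional Nirenberg problem}, arXiv:1612.04008.

\bibitem{MW} L. Mei, J. Wei, \emph{A proof of the fractional Lane--Emden conjecture}, arXiv:2610.10188.

\bibitem{OA} OpenAI, \emph{The subcritical H\'enon--Lane--Emden conjecture}, preprint, September 2026.

\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018), 2606--2633.

\bibitem{QX} A. Quaas, A. Xia, \emph{Liouville type theorems for nonlinear elliptic equations and systems involving fractional Laplacian in the half space}, Calc. Var. Partial Differential Equations 52 (2015), 641--659.

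\bibitem{RS} X. Ros-Oton, J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016), 8675--8715.

\end{thebibliography}

\end{document}
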